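\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\se}{\setminus}
\newcommand{\ii}{{\rm i}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short uniqueness proof for a locally rough interface, the medium below it and an embedded obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider time-harmonic waves in the plane, emitted by point sources above a locally rough interface under which an obstacle is buried. Yang, Li and Zhang showed that near-field data on a line segment determine the interface, the lower wave number, and either the obstacle with its boundary condition or its refractive index. We give a shorter proof of both statements. The direct problem is solved only for sources in $L^2$. The interface and the wave number then follow together from one integration by parts, because $1/|x|$ is locally integrable in the plane but not locally square integrable. No interior transmission problem and no $L^p$ theory of hypersingular sources is needed.
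\end{abstract}

\section{Introduction}

The subject of this paper is uniqueness in two-dimensional inverse acoustic scattering by an unknown interface with an unknown object beneath it. The frequency is fixed, and all sources and receivers lie on one segment above the interface.

Let $f$ be a compactly supported Lipschitz function on $\R$. Its graph $\G$ separates $\Om_1:=\{x_2>f(x_1)\}$ from $\Om_2:=\{x_2<f(x_1)\}$. The wave number $\kappa$ is a known constant $\kappa_1>0$ in $\Om_1$ and an unknown constant $\kappa_2>0$ in $\Om_2$, with $\kappa_2\ne\kappa_1$. The obstacle is a bounded open set $D$ of class $C^2$ with $\ov D\subset\Om_2$ and outward normal $\nu$. Put
\[
\Phi_k(x,y):=\frac{\ii}{4}H^{(1)}_0(k|x-y|),\qquad
\G_{b,a}:=[-a,a]\times\{b\},\quad a>0,\ b>\|f\|_\infty .
\]
A source at $y\in\G_{b,a}$ produces a total field $u=u(\cdot,y)$, whose scattered part in $\Om_1$ is $u^s:=u-\Phi_{\kappa_1}(\cdot,y)$.

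If $D$ is impenetrable, we take $\R^2\se\ov D$ to be connected, and
\begin{equation}\label{imp}
\Delta u+\kappa^2u=-\delta_y\ \text{ in }\R^2\se\ov D,\qquad \B u=0\ \text{ on }\pa D.
\end{equation}
Here $\B u=u$, or $\B u=\pa_\nu u+\ii\lambda u$ with a continuous function $\lambda\ge0$. If $D$ is penetrable, then
\begin{equation}\label{pen}
\Delta u+\kappa^2nu=-\delta_y\ \text{ in }\R^2,
\end{equation}
where $n\in L^\infty(\R^2)$, ${\rm Re}\,n>0$, ${\rm Im}\,n\ge0$, and $n=1$ outside $\ov D$. The equations hold in the sense of distributions, which includes the transmission conditions on $\G$. In both cases $u$ obeys the Sommerfeld condition, which we need only in the weaker, integrated form
\begin{equation}\label{src}
\lim_{r\to\infty}\int_{|x|=r}|\pa_ru-\ii\kappa u|^2\,ds=0 .
\end{equation}

Yang, Li and Zhang \cite[Theorems 4.1 and 4.2]{YLZ} proved that the values $u^s(x,y)$ for $x,y\in\G_{b,a}$ determine $(\G,\kappa_2,D,\B)$ in \eqref{imp} and $(\G,\kappa_2,n)$ in \eqref{pen}. The conditions that $\kappa_2\neq\kappa_1$ and that an impenetrable obstacle has a connected exterior are tacit there. Without them the interface, or a cavity in $D$, would have no effect on the data.

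The proof in \cite{YLZ} first solves the direct problem in $L^p$, $1<p<2$, for hypersingular incident waves, by way of an auxiliary interface. A reciprocity relation transfers the data to these waves. A contradiction then comes from the well-posedness of an interior transmission problem on a small domain. This last technique is due to Yang, Zhang and Zhang \cite{YZZ}; see \cite{LZ,WY1,WY2} for related work. The obstacle and the refractive index are finally recovered by reference to \cite{CK} and \cite{Buk}.

We prove the same two theorems with the singularity placed in a test function. The data show that two scatterers respond alike to every $L^2$ source in the region $U$ above both interfaces. Given $\phi\in C_0^\infty$, we use as a source the part of $(\Delta+\kappa_1^2)\phi$ that lies in $U$. One integration by parts gives the identity \eqref{key}, and the choice $\phi(x)=1/(x-\zeta)$, suitably cut off, yields $\G$ and $\kappa_2$ at once. Sources of the same form also recover the embedded object. No result of \cite{YLZ} is used. Besides textbook analysis we quote only the facts (F1)--(F3) of Section 2.

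Several ideas are borrowed. Moving a pole towards an unknown boundary goes back to Isakov \cite{Isa} and Alessandrini \cite{Ale}. Detecting a jump of a potential by the blow-up of a dipole is familiar from the probe and singular sources methods; see \cite{Ike,Pot}. The existence proof in Section 3 is a version of the Lax--Phillips method \cite{LP}, and the argument for an impenetrable obstacle is that of Kirsch and Kress \cite{KK}. The last step for the refractive index is Bukhgeim's theorem \cite{Buk}, which for bounded potentials is due to Bl{\aa}sten, Imanuvilov and Yamamoto \cite{BIY}; see \cite{BTW,CW,Fei} for unbounded ones. This step could be quoted, as it is in \cite{YLZ}, but we include a short proof. It uses Bukhgeim's solutions and, like \cite{BIY,BTW,CW}, integrates over the centre of the phase.

Section 2 fixes the notation and proves a continuation property. Section 3 treats the direct problem for $L^2$ sources. The uniqueness theorems are Theorems \ref{main1} and \ref{main2} in Section 4.

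\section{Preliminaries}

\subsection{Notation and standard facts}

To treat both models together, set
\[
(X,q):=(\R^2\se\ov D,\ \kappa^2)\ \text{ for \eqref{imp}},\qquad
(X,q):=(\R^2,\ \kappa^2n)\ \text{ for \eqref{pen}},\qquad P:=\Delta+q .
\]
In the second case every condition involving $\B$ is to be ignored. We write $B_r:=\{|x|<r\}$, and $\one_E$ is the indicator function of $E$. Solutions belong to $H^1(X\cap B_r)$ for all large $r$, after subtraction of $\Phi_{\kappa_1}(\cdot,y)$ if there is a point source. Boundary conditions are understood weakly. A \emph{source in $U$} is an $L^2$ function that vanishes outside a bounded subset of $U$.

We use two standard properties of elliptic equations on an open set $G\subset\R^2$.
\begin{itemize}
\item[(F1)] \emph{Interior regularity} \cite{GT}. If $w,\Delta w\in L^2(G)$ and $G'\Subset G$, then
\[
\|w\|_{L^\infty(G')}+\|w\|_{H^2(G')}\le C\big(\|w\|_{L^2(G)}+\|\Delta w\|_{L^2(G)}\big).
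\]
If $\Delta w+k^2w=0$ with $k$ constant, then $w$ is real analytic, and each of its derivatives is bounded on $G'$ by a constant times $\|w\|_{L^2(G)}$.
\item[(F2)] \emph{Unique continuation} \cite[Theorem 17.2.6]{Hor}. If $G$ is connected and $q\in L^\infty(G)$, a solution $w\in H^1_{\rm loc}(G)$ of $\Delta w+qw=0$ that vanishes on a nonempty open set vanishes in $G$.
\end{itemize}

\subsection{The planar background and outgoing solutions}

Let $q_0:=\kappa_1^2$ for $x_2>0$ and $q_0:=\kappa_2^2$ for $x_2<0$, so that $q-q_0$ has bounded support. A function is called \emph{outgoing} if it solves $\Delta v+q_0v=0$ for large $|x|$ and satisfies \eqref{src}. The classical two-layered Green's function (see \cite{BHY,CZ,LYZZ}) enters only through the following property of its volume potential $R_0$.
\begin{itemize}
\item[(F3)] For every source $g$ in $\R^2$, the function $R_0g\in H^2_{\rm loc}(\R^2)$ is an outgoing solution of $\Delta v+q_0v=-g$. For every $r$ the linear map $R_0:L^2(B_r)\to H^2(B_r)$ is bounded.
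\end{itemize}

If $v$ is outgoing, the flux ${\rm Im}\int_{\pa B_r}\ov v\,\pa_rv\,ds$ is constant for large $r$, by Green's formula. Since
\[
\kappa^{-1}|\pa_rv-\ii\kappa v|^2=\kappa^{-1}|\pa_rv|^2+\kappa|v|^2-2\,{\rm Im}(\ov v\,\pa_rv),
\]
it follows that $\|v\|_{L^2(\pa B_r)}$ stays bounded. By \eqref{src} and the Cauchy--Schwarz inequality, any two outgoing functions therefore satisfy
\begin{equation}\label{inf}
\lim_{r\to\infty}\int_{\pa B_r}|v\,\pa_rw-w\,\pa_rv|\,ds=0 .
\end{equation}
On the arcs $\pa B_r\cap\{x_2>b\}$ this remains true when $v$ and $w$ are outgoing for different values of $\kappa_2$, including the value $\kappa_1$.

\begin{theorem}\label{cont}
Let $U\subset X$ be a connected open set containing $\{x_2\ge b\}$. Suppose that $Pw=0$ in $U$ and that $w$ is a difference of two outgoing functions, possibly for different values of $\kappa_2$. If $w=0$ on $\G_{b,a}$, then $w=0$ in $U$.
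\end{theorem}

\begin{proof}
By analyticity, $w$ vanishes on the whole line $x_2=b$. Let $p$ lie above this line and let $p'$ be its mirror image in the line. Apply Green's formula in $B_r\cap\{x_2>b\}$ to $w$ and $\Phi_{\kappa_1}(\cdot,p)-\Phi_{\kappa_1}(\cdot,p')$. Both vanish on the line, and the integral over the arc tends to zero by \eqref{inf}. Hence $w(p)=0$, and (F2) finishes the proof.
\end{proof}

\section{The well-posedness for sources in $L^2$}

The fields $u(\cdot,y)$, $y\in\G_{b,a}$, supply the data, so their existence is part of the hypothesis of the uniqueness theorems. We assume nothing else about \eqref{imp} or \eqref{pen}.

\begin{theorem}\label{direct}
For every source $g$ in $X$ there is exactly one outgoing solution $v=:Rg$ of $Pv=-g$ in $X$ with $\B v=0$. It satisfies
\begin{equation}\label{rep}
(Rg)(y)=\int_Xu(x,y)g(x)\,dx\qquad\text{for }y\in\G_{b,a}.
\end{equation}
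If $B$ is a disc with $\ov B\subset X$, then
\begin{equation}\label{bound}
\|Rg\|_{L^\infty(B)}\le C\|g\|_{L^2(B)}\qquad\text{for all sources $g$ in }B.
\end{equation}
\end{theorem}

\begin{proof}
For any solution $v$, Green's formula for $v$ and $u(\cdot,y)$ gives \eqref{rep}: the terms on $\pa D$ cancel, and those at infinity vanish by \eqref{inf}. If $g=0$, then $v=0$ on $\G_{b,a}$, so $v=0$ by Theorem \ref{cont}. This proves uniqueness.

For existence, let $B_r$ contain $\ov D$, $\ov B$ and the supports of $g$ and $q-q_0$. Put $Y:=X\cap B_r$ and choose $\chi\in C_0^\infty(B_r)$ equal to $1$ near $\ov D$. Given $\psi\in L^2(Y)$, extended by zero, let $v_0:=R_0\psi$. In the penetrable case set $h:=0$. In the impenetrable case let $h\in H^1(Y)$ solve
\[
\Delta h+\ii h=0\ \text{ in }Y,\qquad \B h=-\B v_0\ \text{ on }\pa D,\qquad h=0\ \text{ on }\pa B_r .
\]
The associated quadratic form has real part $\int_Y|\nabla h|^2$, so the Lax--Milgram lemma applies. The function $v:=v_0+\chi h$ is outgoing, $\B v=0$, and $Pv=-(\psi-K\psi)$, where
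\[
K\psi:=(q-q_0)v_0+(q-\ii)\chi h+2\nabla\chi\cdot\nabla h+h\Delta\chi .
\]
By (F3), (F1) and Rellich's embedding theorem, $K$ is compact on $L^2(Y)$.

Suppose that $\psi=K\psi$. Then $v=0$ by uniqueness. In the impenetrable case this gives $h=-v_0$ near $\pa D$. Extending $h$ by $-v_0$ to $\ov D$, we get $h\in H^1_0(B_r)$ with $-\Delta h=(\ii\one_Y+q_0\one_D)h$ in $B_r$. Multiplying by $\ov h$, integrating and taking imaginary parts shows that $h=0$ in $Y$. So in both cases $v_0=0$ in $Y$, and hence $\psi=0$.

Thus $I-K$ has a bounded inverse, and $\psi=(I-K)^{-1}g$ gives a solution with $\|v\|_{L^2(Y)}\le C\|g\|_{L^2(Y)}$. Now (F1) yields \eqref{bound}.
\end{proof}

If $\phi\in H^2$ has compact support in $X$, uniqueness gives $R(-P\phi)=\phi$. Splitting $P\phi$ into its parts inside and outside an open set $U$, we obtain
\begin{equation}\label{split}
R(-\one_UP\phi)=\phi+R(\one_{X\se U}P\phi).
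\end{equation}

\section{Uniqueness of the inverse problem}

Consider two scatterers $(\G_j,\kappa_{2,j},D_j,\B_j)$ or $(\G_j,\kappa_{2,j},n_j)$, $j=1,2$, with the corresponding $f_j$, $X_j$, $q_j$, $P_j$, $R_j$ and $u_j$. They have the same data if
\begin{equation}\label{data}
u_1^s(x,y)=u_2^s(x,y)\qquad\text{for all }x,y\in\G_{b,a}.
\end{equation}
We first move the sources from the segment into any region where the scatterers are known to agree.

\begin{theorem}\label{transfer}
Assume \eqref{data}. Let $U\subset X_1\cap X_2$ be a connected open set containing $\{x_2\ge b\}$, with $q_1=q_2$ in $U$. Then the following equalities hold in $U$:
\begin{itemize}
\item[\rm(i)] $u_1(\cdot,y)=u_2(\cdot,y)$ for every $y\in\G_{b,a}$;
\item[\rm(ii)] $R_1g=R_2g$ for every source $g$ in $U$;
\item[\rm(iii)] $R_1(\one_{X_1\se U}P_1\phi)=R_2(\one_{X_2\se U}P_2\phi)$ for every $\phi\in H^2$ with compact support in $X_1\cap X_2$.
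\end{itemize}
\end{theorem}

\begin{proof}
In (i) and (ii) the difference $w$ of the two sides solves $P_1w=0$ in $U$. By Theorem \ref{cont} it suffices that $w=0$ on $\G_{b,a}$. For (i) this is \eqref{data}, and for (ii) it follows from (i) and \eqref{rep}. For (iii), apply (ii) to $g=-\one_UP_1\phi=-\one_UP_2\phi$ and use \eqref{split}.
\end{proof}

\subsection{The interface and the wave number}

The next result is the main step. It covers both kinds of obstacle.

\begin{theorem}\label{interface}
If \eqref{data} holds, then $\G_1=\G_2$ and $\kappa_{2,1}=\kappa_{2,2}$.
\end{theorem}

\begin{proof}
Suppose not, and let $U:=\{x_2>\max(f_1(x_1),f_2(x_1))\}$. There are a point $z\in\pa U$ and a disc $B$ centred at $z$, with $\ov B$ disjoint from $\ov{D_1}\cup\ov{D_2}$, such that
\[
q_1-q_2=c\quad\text{a.e. in }F:=B\se U,\qquad\text{with a constant }c\ne0 .
\]
Indeed, if $\G_1\ne\G_2$, we may assume that some $z\in\G_1$ lies strictly above $\G_2$, and then $c=\kappa_{2,1}^2-\kappa_1^2$. If $\G_1=\G_2$, any $z\in\G_1$ will do, with $c=\kappa_{2,1}^2-\kappa_{2,2}^2$.

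For $\phi\in C_0^\infty(B)$ put $v_j:=R_j(\one_FP_j\phi)$. Subtracting the equations for $v_1$ and $v_2$ gives
\[
c\,\one_F\phi=q_2v_2-q_1v_1-\Delta(v_1-v_2)\qquad\text{in }B.
\]
Multiply by $\ov\phi$ and integrate by parts over $B$. In $U$ we have $q_1=q_2$ and, by Theorem \ref{transfer}(iii), $v_1=v_2$. Therefore
\begin{equation}\label{key}
c\int_F|\phi|^2\,dx=\int_F\big[(q_2v_2-q_1v_1)\,\ov\phi-(v_1-v_2)\,\Delta\ov\phi\,\big]\,dx .
\end{equation}

Identify $\R^2$ with $\C$, fix $\chi\in C_0^\infty(B)$ equal to $1$ near $z$, and let $\zeta:=z+\ii t\in U$ with $t>0$ small. By cutting off the pole inside $U$, we can choose $\phi\in C_0^\infty(B)$ with
\[
\phi(x)=\frac{\chi(x)}{x-\zeta}\qquad\text{in a neighbourhood of }F.
\]
The function $1/(x-\zeta)$ is locally integrable, and harmonic away from $\zeta$. Hence
\[
\|\phi\|_{L^1(F)}+\|\Delta\phi\|_{L^\infty(F)}\le C,
\]
with constants independent of $t$ here and below. Let $N:=\|\phi\|_{L^2(F)}$. By \eqref{bound} we have $\|v_j\|_{L^\infty(B)}\le C(1+N)$, so \eqref{key} gives
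\[
|c|\,N^2\le C(1+N).
\]
Thus $N$ stays bounded as $t\to0$, and Fatou's lemma yields $\int_F|\chi(x)|^2|x-z|^{-2}dx<\infty$. But $\G_1$ is Lipschitz, so $F$ contains a sector with vertex $z$, and this integral diverges.
\end{proof}

From now on we write $\G$ and $\kappa_2$ for the common interface and lower wave number. Let $W$ be the unbounded component of $\R^2\se(\ov{D_1}\cup\ov{D_2})$. It contains $\Om_1$, and $q_1=q_2$ in $W$. So Theorem \ref{transfer} applies with $U=W$.

\subsection{The case of an impenetrable obstacle}

\begin{theorem}\label{main1}
For Problem \eqref{imp}, the equality \eqref{data} implies
$(\G_1,\kappa_{2,1},D_1,\B_1)=(\G_2,\kappa_{2,2},D_2,\B_2)$.
\end{theorem}

\begin{proof}
By Theorem \ref{interface}, only the obstacle and its boundary condition remain. If $\pa W\subset\ov{D_1}\cap\ov{D_2}$, then $W$ is open and closed in each of the connected sets $X_j$, so $X_1=W=X_2$ and $D_1=D_2$.

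Otherwise we may assume that some $z\in\pa W$ lies in $\pa D_1\se\ov{D_2}$. Since $\pa D_1$ is of class $C^2$, a small disc $B$ centred at $z$ satisfies $\ov B\subset\Om_2\se\ov{D_2}$ and $F:=B\se W=B\cap\ov{D_1}$. Fix $\chi\in C_0^\infty(B)$ equal to $1$ near $z$, and let $\zeta:=z+t\nu(z)\in W$ with $t>0$ small. Choose $\phi\in C_0^\infty(B)$ equal to $\chi\Phi_{\kappa_2}(\cdot,\zeta)$ in a neighbourhood of $F$, and put $v:=R_2(\one_FP_2\phi)$. As $t\to0$, the source $\one_FP_2\phi$ stays bounded and vanishes in a fixed neighbourhood of $z$. By \eqref{bound} and (F1), $v(z)$ and $\nabla v(z)$ stay bounded.

By \eqref{split} and Theorem \ref{transfer}(ii), $\phi+v=R_1(-\one_WP_2\phi)$ in $W$. So $\phi+v$, which is smooth near $z$, satisfies the boundary condition of $D_1$ there. Hence
\[
\big(\B_1\Phi_{\kappa_2}(\cdot,\zeta)\big)(z)=-(\B_1v)(z)=O(1).
\]
But the modulus of the left side grows like $\log(1/t)$ for the Dirichlet condition and like $1/t$ for the impedance condition. This contradiction shows that $D_1=D_2=:D$.

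Now fix $y\in\G_{b,a}$. By Theorem \ref{transfer}(i), the field $u:=u_1(\cdot,y)=u_2(\cdot,y)$ satisfies both boundary conditions. If $\B_1\ne\B_2$, then $u=\pa_\nu u=0$ on an open arc of $\pa D$: on any arc if the conditions are of different types, and otherwise on an arc where $\lambda_1\ne\lambda_2$. The extension of $u$ by zero across this arc is still a solution. By (F2), $u=0$ in $W\se\{y\}$, which contradicts the singularity of $u$ at $y$.
\end{proof}

\subsection{The case of an inhomogeneous medium}

\begin{theorem}\label{main2}
For Problem \eqref{pen}, the equality \eqref{data} implies
$(\G_1,\kappa_{2,1},n_1)=(\G_2,\kappa_{2,2},n_2)$.
\end{theorem}

\begin{proof}
By Theorem \ref{interface}, it remains to show that $m:=q_1-q_2=\kappa_2^2(n_1-n_2)$ vanishes. Let $B$ be an open disc containing the compact set $F:=\R^2\se W$, and let $\chi\in C_0^\infty(B)$ equal $1$ near $F$. Take any $v_j\in L^2(B)$ with $P_jv_j=0$ in $B$. By (F1), $\phi:=\chi v_1$ is in $H^2$, and
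\[
\one_FP_1\phi=0,\qquad \one_FP_2\phi=-mv_1 .
\]
Theorem \ref{transfer}(iii) shows that $w:=R_2(mv_1)$ vanishes in $W$. So $w$ is an $H^2$ function with compact support in $B$, and
\begin{equation}\label{orth}
\int_Bm\,v_1v_2\,dx=-\int_Bv_2\,P_2w\,dx=0 .
\end{equation}
The next theorem now gives $m=0$.
\end{proof}

\begin{theorem}[\cite{Buk,BIY}]\label{buk}
Let $B$ be a disc, $q_1,q_2\in L^\infty(B)$ and $m=q_1-q_2$. If $\int_Bm\,v_1v_2\,dx=0$ for all $v_j\in L^2(B)$ with $\Delta v_j+q_jv_j=0$ in $B$, then $m=0$.
\end{theorem}

\begin{proof}
We use complex notation, with $\Delta=4\pa\ov\pa$ and $dx$ denoting area measure. Functions on $B$ are extended by zero. For $\tau\ge2$ and $\zeta\in\C$ put
\[
\varphi(x):=\tau(x-\zeta)^2,\qquad \omega:=e^{\ii(\varphi+\ov\varphi)},\qquad
(E_\tau g)(\zeta):=\frac{2\tau}{\pi}\int\omega g\,dx .
\]
Note that $|\omega|=1$. By the Fresnel integral, $E_\tau$ is the Fourier multiplier with symbol $e^{-\ii(\xi_1^2-\xi_2^2)/(8\tau)}$. Hence $E_\tau$ is unitary on $L^2(\R^2)$, $E_\tau g\to g$ in $L^2$ as $\tau\to\infty$, and $\|E_\tau g\|_\infty\le C\|\widehat g\|_{L^1}$.

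Let $T$ and $\ov T$ be the integral operators on $L^2(B)$ with kernels $1/(\pi(x-x'))$ and $1/(\pi(\ov x-\ov{x'}))$. They are compact, their kernels are antisymmetric, and $\ov\pa T=\pa\ov T=I$. We need two estimates:
\begin{gather}
\|T\ov\omega\ov T\|+\|\ov T\ov\omega T\|\to0\quad\text{as $\tau\to\infty$, uniformly in $\zeta$},\label{small}\\
\|T(\omega g)\|_*+\|\ov T(\omega g)\|_*\le C\varepsilon\|g\|_{L^\infty(B)},\qquad \varepsilon:=\tau^{-1}\sqrt{\log\tau}.\label{mean}
\end{gather}
Here $\|\cdot\|_*$ is the $L^2$ norm in $(x,\zeta)\in B\times B$, and $g$ does not depend on $\zeta$.

For \eqref{small}, approximate $T$ and $\ov T$ in norm by operators whose kernels are finite sums of products of $C_0^\infty(B)$ functions. The claim then reduces to $\sup_\zeta|\int\omega g\,dx|\to0$ for $g\in C_0^\infty(B)$, which holds because $E_\tau g$ is uniformly bounded.

For \eqref{mean}, fix $x$ and split the integral at $|x-x'|=1/\tau$. The inner part is at most $2\|g\|_\infty/\tau$. The outer part equals $\frac{\pi}{2\tau}(E_\tau g_x)(\zeta)$, where $g_x$ is $g$ times the truncated kernel. Since $\|g_x\|_{L^2}\le C\sqrt{\log\tau}\,\|g\|_\infty$ and $E_\tau$ is unitary, \eqref{mean} follows.

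For large $\tau$ define $r_j,s_j\in L^2(B)$ by
\begin{align*}
r_1&=-\tfrac14T(\ov\omega s_1),& s_1&=\ov T\big(\omega q_1(1+r_1)\big),\\
r_2&=-\tfrac14\ov T(\ov\omega s_2),& s_2&=T\big(\omega q_2(1+r_2)\big).
\end{align*}
By \eqref{small}, the resulting equation for $r_j$ is solved by a Neumann series, continuously in $\zeta$. The $L^2(B)$ norms of $r_1,s_1$ are at most $C\|\ov T(\omega q_1)\|_{L^2(B)}$, and those of $r_2,s_2$ are at most $C\|T(\omega q_2)\|_{L^2(B)}$. So \eqref{mean} gives $\|r_j\|_*+\|s_j\|_*\le C\varepsilon$.

Put $v_1:=e^{\ii\varphi}(1+r_1)$ and $v_2:=e^{\ii\ov\varphi}(1+r_2)$. Then $4\ov\pa v_1=-e^{-\ii\ov\varphi}s_1$, and applying $\pa$ gives $\Delta v_1=-q_1v_1$. In the same way $\Delta v_2=-q_2v_2$. The hypothesis thus reads $\int_B\omega m(1+r_1)(1+r_2)\,dx=0$. By the antisymmetry of the kernels, this is
\[
\frac{\pi}{2\tau}(E_\tau m)(\zeta)=-\frac14\int_B\ov\omega\,\big[s_1\,T(\omega m)+s_2\,\ov T(\omega m)\big]\,dx-\int_B\omega m\,r_1r_2\,dx .
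\]
Each term on the right contains two factors whose norms $\|\cdot\|_*$ are $O(\varepsilon)$. Integrating over $\zeta\in B$ and using the Cauchy--Schwarz inequality, we obtain
\[
\|E_\tau m\|_{L^1(B)}\le C\tau\varepsilon^2=C\,\frac{\log\tau}{\tau}\to0 .
\]
Since $E_\tau m\to m$ in $L^2$, it follows that $m=0$.
\end{proof}

\end{document}
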